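\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Rado's theorem in randomly perturbed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a partition regular system of linear equations. How many random integers must be added to a dense set $A\subseteq[n]$ before every $r$-colouring contains a monochromatic solution? Aigner-Horev and Person, and Das, Knierim and Morris, answered this for $x+y=z$ and $r=2$. We prove an upper bound for every system and every $r$, with three consequences. For two colours and a class of systems that includes all single equations and all Brauer configurations, the threshold is that for the appearance of one solution in the random set, up to a logarithm that we can remove in most cases. For every strictly balanced system and every $r$, we locate the density beyond which the perturbed threshold falls polynomially below the random Rado threshold. For every single equation and every $r$, we determine the threshold up to a logarithm at all but two critical densities. For Schur's equation this settles a problem of Das, Knierim and Morris to the same extent.
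\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an integer matrix with $m$ columns and rank $\ell$. A \emph{solution} is a vector $x\in\mathbb N^m$ with $Mx=0$, and it is \emph{proper} if its entries are distinct. A set of positive integers is \emph{$r$-Rado} if each of its $r$-colourings has a monochromatic proper solution. Extending Schur's theorem~\cite{Schur} on $x+y=z$, Rado~\cite{Rado} characterised the \emph{partition regular} matrices, those for which every finite colouring of $\mathbb N$ has a monochromatic solution.

We call $M$ a \emph{Rado matrix} if it is partition regular, has a proper solution, and its columns do not sum to zero. The last condition only excludes systems for which our questions are trivial, since by Szemer\'edi's theorem they make every dense set $r$-Rado.

On the extremal side, let $\cE_M(r,n)$ be the least $s$ such that every $s$-element subset of $[n]$ is $r$-Rado, with $\cE_M(0,n)=1$. The study of this function goes back to Abbott and Wang~\cite{AW}, and little is known about it in general; see~\cite{HST}.

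The random side is well understood. Let $[n]_p$ contain each element of $[n]$ independently with probability $p$. For $W\subseteq[m]$, let $\dim W$ be the dimension of the projection of $\ker_{\mathbb Q}M$ onto the coordinates in $W$, and put
\[
\alpha=\min_{W\ne\emptyset}\frac{\dim W}{|W|},\qquad
\rho=\min_{|W|\ge2}\frac{\dim W-1}{|W|-1}.
\]
Proper solutions first appear in $[n]_p$ at $p=n^{-\alpha}$; see~\cite{RSZ}. The Rado property arrives later, as shown by R\"odl and Ruci\'nski~\cite{RR} and by Friedgut, R\"odl and Schacht~\cite{FRS}. We write whp for `with probability tending to $1$ as $n\to\infty$'.

\begin{thm}\label{thm:random}
Let $M$ be a Rado matrix and $r\ge2$. Then whp $[n]_p$ is not $r$-Rado if $p=o(n^{-\rho})$, and whp it is $r$-Rado if $p=\omega(n^{-\rho})$.
\end{thm}

\subsection*{Randomly perturbed sets}

The two viewpoints meet in the set $A\cup[n]_p$, where $A\subseteq[n]$ is arbitrary. For Schur's equation, Aigner-Horev and Person~\cite{AHP} proved that if $|A|=\Omega(n)$ and $p=\omega(n^{-2/3})$, then whp every $2$-colouring of $A\cup[n]_p$ has a monochromatic solution. A dense base set thus lowers the threshold from $n^{-\rho}=n^{-1/2}$ all the way to $n^{-\alpha}$. Das, Knierim and Morris~\cite{DKM} determined the two-colour threshold for every size $|A|>n/2$, gave bounds for sparse $A$, and asked what happens with more colours \cite[Problem 2]{DKM}. Aigner-Horev and Person pointed out in~\cite{AHP2} that no perturbed result was known for any other matrix, and we know of none obtained since.

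Our main result, Theorem~\ref{thm:master}, applies to every Rado matrix and every number of colours. Here we state three consequences that come with lower bounds.

\paragraph{Two colours}
A \emph{block} is a nonempty set $I\subseteq[m]$ of columns that sum to zero. By Rado's theorem every Rado matrix has a block. We call $M$ \emph{spanning} if some block has rank $\ell$, and \emph{generic} if every $\ell$ columns are linearly independent. Generic Rado matrices are spanning.

\begin{thm}\label{thm:two}
Let $M$ be a spanning Rado matrix, let $\eps>0$, and let $\eps n\le s<\cE_M(1,n)$.
\begin{enumerate}
\item[(0)] Some $A\subseteq[n]$ of size $s$ is such that whp $A\cup[n]_p$ is not $2$-Rado when $p=o(n^{-\alpha})$.
\item[(1)] For every $A\subseteq[n]$ of size $s$, whp $A\cup[n]_p$ is $2$-Rado when $p=\omega(n^{-\alpha}\log n)$.
\end{enumerate}
If $M$ is generic, then the factor $\log n$ can be omitted, except possibly when $m=\ell+2$ and $\ell$ is even.
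\end{thm}

For a single equation in $m$ variables (always with nonzero coefficients) the threshold is therefore exactly $n^{-(m-1)/m}$. The \emph{Brauer configuration} $\{y,a,a+y,\dots,a+(k-1)y\}$ combines the theorems of Schur and van der Waerden. Its threshold drops from $n^{-1/k}$ to $n^{-2/(k+1)}$, exactly for even $k$ and up to a logarithm for odd $k$.

\paragraph{More colours}
We say that $M$ is \emph{strictly balanced} if the minimum defining $\rho$ is attained only at $W=[m]$. This holds for all generic matrices and for the systems in Folkman's finite sums theorem. For such matrices we identify the density at which a base set starts to help.

\begin{thm}\label{thm:help}
For every strictly balanced Rado matrix $M$ there is $\rho'>\rho$ such that the following hold for all $r\ge2$ and $\eps>0$.
\begin{enumerate}
\item[(0)] If $s<\cE_M(r-2,n)$, then some $A\subseteq[n]$ of size $s$ is such that whp $A\cup[n]_p$ is not $r$-Rado when $p=o(n^{-\rho})$.
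\item[(1)] For every $A\subseteq[n]$ with $|A|\ge\cE_M(r-2,n)+\eps n$, whp $A\cup[n]_p$ is $r$-Rado when $p\ge n^{-\rho'}$.
\end{enumerate}
\end{thm}

We can say more when $M$ is \emph{doubly spanning}, meaning that some block is the disjoint union of two sets of columns of rank $\ell$. Every single equation has this property.

\begin{thm}\label{thm:phases}
Let $M$ be a doubly spanning Rado matrix, let $r\ge2$ and $\eps>0$, and set
\[
(p^-,p^+)=\begin{cases}
(n^{-\rho},\,n^{-\rho})&\text{if } s<\cE_M(r-2,n),\\
(n^{-\alpha},\,n^{-\alpha}\log n)&\text{if }\cE_M(r-2,n)+\eps n\le s<\cE_M(r-1,n),\\
(n^{-1},\,n^{-1}\log n)&\text{if }\cE_M(r-1,n)+\eps n\le s<\cE_M(r,n).
\end{cases}
\]
For $s$ in any of these ranges the following hold.
\begin{enumerate}
\item[(0)] Some $A\subseteq[n]$ of size $s$ is such that whp $A\cup[n]_p$ is not $r$-Rado when $p=o(p^-)$.
\item[(1)] For every $A\subseteq[n]$ of size $s$, whp $A\cup[n]_p$ is $r$-Rado when $p=\omega(p^+)$.
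\end{enumerate}
\end{thm}

Consecutive values of $\cE_M(\cdot,n)$ differ by $\Omega(n)$ (see Section~\ref{sec:zero}), so for $r\ge3$ all three phases occur. In~\cite{DKM} the triples $x+x=z$ are also counted, and the extremal function is written $\cE(r,n)$. Our proof covers this convention as well.

\begin{cor}\label{cor:schur}
Let $r\ge3$ and $\eps>0$. The threshold $p_r^*$ in \cite[Problem 2]{DKM}, for base sets of size $s$, satisfies
\begin{align*}
\Omega(n^{-2/3})&\le p_r^*\le O\big(n^{-2/3}(\log n)^{1/3}\big)&&\text{if }\cE(r-2,n)+\eps n\le s<\cE(r-1,n),\\
\Omega(n^{-1})&\le p_r^*\le O(n^{-1}\log n)&&\text{if }\cE(r-1,n)+\eps n\le s<\cE(r,n).
\end{align*}
\end{cor}

\subsection*{Organisation and remarks}

For dense base sets, the proofs in~\cite{AHP,DKM} find an explicit small configuration that cannot be $2$-coloured. In our generality we have no such configuration, and we must deal with all $r^{|A|}$ colourings of $A$ at once, below the density $n^{-\rho}$ at which the usual transference theorems operate. For Brauer configurations this involves finding in $[n]_p$ the common difference of a $k$-term progression from every dense set. That is Szemer\'edi's theorem with random differences.

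We use the matrix method that Bri\"et and Gopi~\cite{BG} applied to that problem. It originates in lower bounds for locally decodable codes~\cite{KdW}, and we combine it with a pruning step as in~\cite{AGKM,BCS}. The method requires the variables to be split into two halves, each of which is sparse in a suitable sense. Our main observation, Lemma~\ref{lem:split}, is that submodularity supplies such a split for every system. For spanning systems it does so as soon as $[n]_p$ contains a solution. To deal with the colouring of the random set, we cut that set into batches, in the spirit of Conlon and Gowers~\cite{CG}, and replace the batches by their expectations one at a time.

Section~\ref{sec:tools} collects notation and known results. In Section~\ref{sec:thresholds} we state Theorem~\ref{thm:master} and deduce the results above. We prove it in Section~\ref{sec:forcing}, and Section~\ref{sec:conc} describes what remains open.

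\section{Terminology and tools}\label{sec:tools}

\subsection{Notation}

Fix a Rado matrix $M$ and a block $I$. Put $d=m-\ell$, $J=[m]\setminus I$ and $j=|J|$; note that $j\ge1$ and $\ell\ge1$. We write $x_W$ for the restriction of $x$ to $W$, and $x_W\subseteq X$ if all these entries lie in $X$. If $M_W$ denotes the submatrix with columns $W$, then
\begin{equation}\label{eq:dim}
\dim W=|W|-\ell+\rank M_{[m]\setminus W}.
\end{equation}
The function $\dim$ is submodular and equals $1$ on singletons. It is at least $2$ on pairs, since otherwise all solutions would satisfy an equation $x_u=\lambda x_v$ with $\lambda\ne1$, which is not partition regular. Hence $0<\rho<1$.

There are $\Theta(n^d)$ solutions in $[n]^m$, of which $O(n^{d-1})$ are not proper. At most $n^{d-\dim W}$ of them have prescribed entries on $W$. We define
\[
\Phi(p)=\min_{W\ne\emptyset}p^{|W|}n^{\dim W},\qquad
\sigma=\min_{W\subseteq J,\ |W|\ge2}\frac{\dim W-1}{|W|-1},
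\]
with $\sigma=1$ if $j=1$. If $I$ has rank $\ell$, then $\sigma=1$ by~\eqref{eq:dim}.

We always take $n$ to be large. Choose a prime $N$ with $C_1n/2\le N\le C_1n$, where $C_1=C_1(M)$ is large, and regard $[n]$ as a subset of $G=\mathbb F_N$. Let $V=\{x\in G^m:Mx=0\}$. Then $V\cap[n]^m$ is exactly the set of solutions in $[n]^m$, and the projection of $V$ onto $W$ has dimension $\dim W$.

\subsection{Number theoretic tools}

We need Szemer\'edi's theorem~\cite{Sz} in the counting form given by the argument of Varnavides~\cite{Var}, and the removal lemma of Kr\'al', Serra and Vena~\cite{KSV}, proved independently by Shapira~\cite{Sha}.

\begin{thm}\label{thm:sz}
For all $K\in\mathbb N$ and $\eps>0$ there is $\delta>0$ such that, for large $n$, every $B\subseteq[n]$ with $|B|\ge\eps n$ contains $\{a,a+y,\dots,a+Ky\}$ for at least $\delta n^2$ pairs $(a,y)\in[n]^2$.
\end{thm}

\begin{thm}\label{thm:removal}
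For every $\eta>0$ there is $\delta=\delta(m,\eta)>0$ with the following property. If $S_1,\dots,S_m\subseteq G$ and $|V\cap\prod_uS_u|\le\delta N^d$, then one can delete at most $\eta N$ elements from each $S_u$ so that this intersection becomes empty.
\end{thm}

\subsection{Probabilistic tools}

Throughout, $\xi_1,\xi_2,\dots$ are independent uniformly random signs. For a bounded nonempty set $\mathcal X\subseteq\mathbb R^T$ put $\cR(\mathcal X)=\E\sup_{x\in\mathcal X}\frac1T\sum_i\xi_ix_i$.

\begin{lem}\label{lem:rad}\leavevmode
\begin{enumerate}
\item[(i)] Let $z_1,\dots,z_T$ be independent copies of a random element $z$ of a finite set, and let $\mathcal H$ be a bounded family of real functions on that set. Then
\[
\E\sup_{H\in\mathcal H}\Big(\E H(z)-\frac1T\sum_iH(z_i)\Big)\le2\,\E\,\cR\big(\{(H(z_i))_i:H\in\mathcal H\}\big).
\]
\item[(ii)] With minima taken coordinatewise,
\[
\cR(\{\min(x,y):x\in\mathcal X,\ y\in\mathcal Y\})\le\cR(\mathcal X)+\cR(\mathcal Y).
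\]
\end{enumerate}
\end{lem}

Part (i) is the standard symmetrisation inequality. Part (ii) follows from $2\min(x,y)=x+y-|x-y|$ and the contraction principle, which says that applying a $1$-Lipschitz function to each coordinate does not increase $\cR$. See \cite[Chapter 26]{SSBD} for both tools.

We also use a matrix Khintchine inequality \cite[Theorem 4.1.1]{Tropp} and concentration in product spaces \cite[Proposition 2.1.1]{Tal}.

\begin{thm}\label{thm:khin}
If $K_1,\dots,K_T$ are $d_1\times d_2$ matrices of operator norm at most $D$, then $\E\|\sum_i\xi_iK_i\|\le D\sqrt{2T\log(d_1+d_2)}$.
\end{thm}

\begin{thm}\label{thm:conc}
If a set has measure at least $1/2$ in a product of $T$ finite probability spaces, then the points at Hamming distance more than $\eta T$ from it have measure at most $2e^{-\eta^2T/4}$.
\end{thm}

\section{Thresholds for dense base sets}\label{sec:thresholds}

\subsection{The $0$-statements}\label{sec:zero}

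Let $i\in\{0,1,2\}$ and $s<\cE_M(r-i,n)$. Take a set $A$ of size $s$ that has an $(r-i)$-colouring with no monochromatic proper solution. It suffices to colour $[n]_p\setminus A$ with the $i$ remaining colours.

If $i=2$ and $p=o(n^{-\rho})$, this is possible whp by Theorem~\ref{thm:random}. If $i=1$ and $p=o(n^{-\alpha})$, take $W$ attaining $\alpha$. Proper solutions have at most $n^{\dim W}$ restrictions to $W$, each lying in $[n]_p$ with probability $p^{|W|}$, so whp $[n]_p$ contains no proper solution. If $i=0$ and $p=o(1/n)$, then whp $[n]_p$ is empty. This proves the $0$-statements of Theorems~\ref{thm:two}--\ref{thm:phases}. It also gives the lower bounds in Corollary~\ref{cor:schur}, since whp $[n]_p$ contains no pair $\{x,2x\}$ when $p=o(n^{-1/2})$.

We also record why $\cE_M(r,n)-\cE_M(r-1,n)=\Omega(n)$. Take $K$ such that $[K]$ is $r$-Rado. A set that is not $(r-1)$-Rado omits an element of every dilate of $[K]$, and hence omits $\Omega(n)$ elements of $[n]$. For any fixed $c>0$, some interval $[y,(1+c)y]$ contains $\Omega(n)$ of these. For small $c$ this interval contains no solution, because the columns of $M$ do not sum to zero. So these elements can be added in a new colour.

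\subsection{The $1$-statements}

The following definition describes the splits that our method needs.

\begin{dfn}
A number $\gamma\in(0,1]$ is \emph{admissible} for the block $I$ if for every $v\in J$ there is a partition $I=I_1\cup I_2$ such that
\[
\dim(W\cup\{v\})-1\ge\gamma|W|\qquad\text{for }b\in\{1,2\}\text{ and all }W\subseteq(I_b\cup J)\setminus\{v\}.
\]
\end{dfn}

\begin{lem}\label{lem:split}\leavevmode
\begin{enumerate}
\item[(i)] For every Rado matrix and every block, $\min\{\alpha,\sigma\}$ is admissible.
\item[(ii)] If $M$ is generic, then $(d-1)/(d-1+\lfloor\ell/2\rfloor)$ is admissible.
\item[(iii)] If $I$ is the disjoint union of two sets of rank $\ell$, then $1$ is admissible.
\end{enumerate}
\end{lem}

Call a colouring \emph{good} if it has no monochromatic proper solution, and call a colour \emph{$\eps$-large} if it is used on at least $\eps n$ integers.

\begin{thm}\label{thm:master}
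Let $M$ be any Rado matrix, let $I$ be a block and let $\gamma$ be admissible for $I$. Fix $r\ge2$ and $\eps>0$, and let $A\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $p=\omega(n^{-\gamma}\log n)$, then whp no good $r$-colouring of $A\cup[n]_p$ has $r$ colours that are $\eps$-large.
\item[(b)] If $\Phi(p)=\omega(n^{1-\gamma}\log n)$, then whp no good $r$-colouring of $A\cup[n]_p$ has $r-1$ or more colours that are $\eps$-large.
\item[(c)] If $|A|\ge\eps n$, $\Phi(p)=\omega(n^{1-\sigma})$ and $p=\omega(n^{-\gamma}\log n)$, then whp $A\cup[n]_p$ is $2$-Rado.
\end{enumerate}
\end{thm}

We first derive the results of the introduction from these two statements.

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:two}]
Take a block of rank $\ell$, so that $\sigma=1$. Since $\Phi(p)\to\infty$ when $p=\omega(n^{-\alpha})$, the claim follows from Theorem~\ref{thm:master}(c) with $\gamma=\alpha$.

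If $M$ is generic, then $\dim W=\min\{|W|,d\}$ and $\alpha=d/(d+\ell)$. The exponent in Lemma~\ref{lem:split}(ii) exceeds $\alpha$ precisely when $(d-1)\ell>d\lfloor\ell/2\rfloor$. As $d\ge2$, this holds unless $d=2$ and $\ell$ is even. With this exponent, $p=\omega(n^{-\alpha})$ meets both conditions of~(c).
\end{proof}

\begin{proof}[Proof of the $1$-statements of Theorems~\ref{thm:help} and~\ref{thm:phases}, and of Corollary~\ref{cor:schur}]
Let $i\in\{1,2\}$ and $|A|\ge\cE_M(r-i,n)+\eps n$. In a good $r$-colouring of $A$, more than $r-i$ colours are $(\eps/2)$-large. Otherwise, deleting the $i$ smallest classes would leave a good $(r-i)$-colouring of at least $\cE_M(r-i,n)$ integers. So whp $A\cup[n]_p$ is $r$-Rado under the hypothesis of Theorem~\ref{thm:master}(a) if $i=1$, and under that of~(b) if $i=2$.

For Theorem~\ref{thm:help}, note that $\dim W\ge\rho|W|+1-\rho$ for all nonempty $W$, so $\alpha>\rho$. Strict balance gives $\sigma>\rho$. Thus $\gamma=\min\{\alpha,\sigma\}>\rho$. Put $\rho'=\rho+(\gamma-\rho)/(2m)$. For $p\ge n^{-\rho'}$ we have
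\[
\Phi(p)\ge n^{1-\rho-m(\rho'-\rho)}=\omega(n^{1-\gamma}\log n),
\]
so (b) applies.

In Theorem~\ref{thm:phases}, the first range is covered by Theorem~\ref{thm:random}. For the other two we take $\gamma=1$. Then (a) requires $p=\omega(n^{-1}\log n)$, while (b) requires $\Phi(p)=\omega(\log n)$, which follows from $p=\omega(n^{-\alpha}\log n)$.

For Corollary~\ref{cor:schur}, a colouring with no monochromatic Schur triple is good, and the first paragraph applies to it with $\cE$ in place of $\cE_M$. Here $\Phi(p)=\min\{np,n^2p^2,n^2p^3\}$, which is $\omega(\log n)$ when $p=\omega(n^{-2/3}(\log n)^{1/3})$.
\end{proof}

The last step in the proof of Lemma~\ref{lem:split}(i) is the classical greedy argument showing that a hypergraph is $2$-colourable if no two edges share exactly one vertex; see~\cite{Lov}.

\begin{proof}[Proof of Lemma~\ref{lem:split}]
(i) Let $\gamma=\min\{\alpha,\sigma\}$ and fix $v\in J$. For $W\subseteq[m]\setminus\{v\}$ put
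\[
g(W)=\dim(W\cup\{v\})-1-\gamma|W|.
\]
This function is submodular, and it has three further properties.
\begin{itemize}
\item $g(W)\ge\gamma-1$ for all $W$, because $\gamma\le\alpha$.
\item $g(W)\ge0$ if $W\subseteq J$, because $\gamma\le\sigma$.
\item $g(W)\ge1-\gamma$ if $|W\cap I|=1$. Indeed, the vector $\one_I$ lies in $\ker M$ and vanishes on $J$. So adding one element of $I$ to a subset of $J$ raises $\dim$ by one, and $g(W)=g(W\cap J)+1-\gamma$.
\end{itemize}
Call $W$ \emph{bad} if $g(W)<0$. No two bad sets $W,W'$ satisfy $|W\cap W'\cap I|=1$, since that would give
\[
g(W\cup W')\le g(W)+g(W')-g(W\cap W')<\gamma-1.
\]
Let $I_1\subseteq I$ be maximal such that $I_1\cup J$ contains no bad set, and let $I_2=I\setminus I_1$. Suppose $I_2\cup J$ contains a bad set $W$. Then $W$ contains some $u\in I_2$. By maximality there is a bad set $W'$ with $u\in W'\subseteq I_1\cup\{u\}\cup J$. But then $W\cap W'\cap I=\{u\}$, a contradiction.

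(ii) Here $|I|\ge\ell+1$. Split $I$ as evenly as possible. Every $W\subseteq(I_b\cup J)\setminus\{v\}$ then has
\[
|W|\le m-1-\lfloor|I|/2\rfloor\le d-1+\lfloor\ell/2\rfloor,
\]
and the claim follows from $\dim(W\cup\{v\})-1=\min\{|W|,d-1\}$.

(iii) Use the given partition. By~\eqref{eq:dim}, $\dim W=|W|$ for every $W\subseteq I_b\cup J$.
\end{proof}

\section{Forcing sequences}\label{sec:forcing}

\subsection{Proof of Theorem~\ref{thm:master}}

We work with \emph{bundles} of one of two kinds: either the bundles are the elements of $[n]$, or they are the proper solutions in $[n]^m$. We regard a bundle as a tuple, and apply set notation to its set of entries. For both kinds there is $C_0=C_0(M)\ge1$ such that a uniformly random bundle $z$ satisfies
\begin{equation}\label{eq:spread}
\Pr[y\in z]\le C_0/N\quad\text{and}\quad\Pr[y,y'\in z]\le C_0/N^2\qquad\text{for all distinct }y,y'\in G.
\end{equation}
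For solutions, the second bound uses that $\dim$ equals $2$ on pairs.

\begin{dfn}
Let $\cB$ be a family of $k$-tuples of subsets of $[n]$, and let $\eta\ge0$. A sequence of $T$ bundles is \emph{$(\cB,\eta)$-forcing} if the following holds. Whenever $(B_1,\dots,B_k)\in\cB$ and the union of $Y_1,\dots,Y_k\subseteq[n]$ meets all but at most $\eta T$ terms of the sequence, there are $c\in[k]$ and a proper solution $x$ with $x_I\subseteq B_c$ and $x_J\subseteq Y_c$.
\end{dfn}

\begin{prop}\label{prop:key}
Fix $k\ge1$, $\eps>0$, an admissible $\gamma$ and a kind of bundle. In each of the following cases there are a constant $\eta>0$ and a positive integer $T=T(n)$ of the stated order such that $T$ independent uniformly random bundles are $(\cB,\eta)$-forcing with probability at least $1/2$.
\begin{enumerate}
\item[(I)] $\cB$ consists of all $k$-tuples of subsets of $[n]$ of size at least $\eps n$, and $T=O(n^{1-\gamma}\log n)$.
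\item[(II)] $k=1$, a set $A\subseteq[n]$ with $|A|\ge\eps n$ is given, $\cB=\{B\subseteq A:|A\setminus B|\le\eta n\}$, and $T=O(n^{1-\sigma})$.
\end{enumerate}
The constant $\eta$ and the implied constants do not depend on $A$.
\end{prop}

The next lemma passes from independent bundles to $[n]_p$.

\begin{lem}\label{lem:transfer}
Fix $\eta>0$, and suppose that $T$ independent uniformly random bundles are $(\cB,\eta)$-forcing with probability at least $1/2$. Let $\Phi^*=np$ if the bundles are elements, and $\Phi^*=\Phi(p)$ if they are solutions. If $\Phi^*=\omega(T)$, then whp some sequence of bundles contained in $[n]_p$ is $(\cB,0)$-forcing.
\end{lem}

\begin{proof}
A sequence within Hamming distance $\eta T$ of a $(\cB,\eta)$-forcing sequence is $(\cB,0)$-forcing. By Theorem~\ref{thm:conc}, $T$ independent bundles therefore fail to be $(\cB,0)$-forcing with probability at most $\min\{1/2,2e^{-\eta^2T/4}\}\le e^{-\eta^2T/8}$. Let $T'$ be a multiple of $T$ with $T'\to\infty$ and $T'=o(\Phi^*)$. A sequence with a $(\cB,0)$-forcing subsequence is itself $(\cB,0)$-forcing, so $T'$ independent bundles fail with probability at most $e^{-\eta^2T'/8}$.

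Let $\mu$ be the expected number of bundles in $[n]_p$, and consider the sequences of $T'$ pairwise disjoint bundles in $[n]_p$. The expected number of these that are not $(\cB,0)$-forcing is at most $e^{-\eta^2T'/8}\mu^{T'}$, so whp there are at most $(e^{-\eta^2/16}\mu)^{T'}$ of them. It suffices to show that whp there are at least $((1-o(1))\mu)^{T'}$ sequences in total.

Let $\Delta$ be the expected number of ordered pairs of intersecting, possibly equal, bundles in $[n]_p$. We have $\Delta=O(\mu^2/\Phi^*)$. This is clear for elements, and for solutions it follows from
\[
\Delta=O\Big(\sum_{W\ne\emptyset}n^{2d-\dim W}p^{2m-|W|}\Big).
\]
By Chebyshev's inequality, whp $[n]_p$ contains $(1+o(1))\mu$ bundles. Let $\deg(y)$ be the number of them containing $y$. Then $\E\sum_y\deg(y)^2\le m\Delta$, so whp $\sum_y\deg(y)^2=o(\mu^2/T')$. By the Cauchy--Schwarz inequality, any $mT'$ integers then meet only $o(\mu)$ of these bundles. Choosing disjoint bundles one at a time gives the required count.
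\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
In each part we combine Proposition~\ref{prop:key} with Lemma~\ref{lem:transfer}.

For (a), use Case (I) with $k=r$ and with elements as bundles. If all colours are $\eps$-large, let $B_c=Y_c$ be the class of colour $c$. The forcing sequence in $[n]_p$ yields a monochromatic proper solution.

For (b), use Case (I) with $k=r-1$ and with solutions as bundles, and let $B_c=Y_c$ be $r-1$ classes that are $\eps$-large. In a good colouring the remaining class contains no proper solution, so $\bigcup_cY_c$ meets every bundle in $[n]_p$. Again we obtain a monochromatic proper solution.

For (c), use Case (II) with solutions as bundles, and let $\eta$ be the resulting constant. By (a), whp every good $2$-colouring of $A\cup[n]_p$ has a colour, say blue, that is not $\eta$-large. Let $B_1\in\cB$ be the red part of $A$ and let $Y_1$ be the red class. As $Y_1$ meets every proper solution in $[n]_p$, there is a red proper solution, a contradiction.
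\end{proof}

It remains to prove Proposition~\ref{prop:key}, for which we need two lemmas.

\subsection{Colourings of the whole interval}

\begin{lem}\label{lem:dense}
For all $k\ge1$ and $\eps>0$ there is $\delta>0$ such that the following holds for large $n$. Let $B_1,\dots,B_k\subseteq[n]$ have size at least $\eps n$, and let $[n]=X_0\cup X_1\cup\dots\cup X_k$. Then either $X_0$ contains at least $\delta n^d$ solutions, or for some $c\in[k]$ there are at least $\delta n^d$ solutions $x$ with $x_I\subseteq B_c$ and $x_J\subseteq X_c$.
\end{lem}

\begin{proof}
By compactness there is $K$ such that every $(k+1)$-colouring of $[K]$ has a monochromatic solution. By averaging, there are $t_1=0$ and $t_2,\dots,t_k\in[-n,n]$ such that $B=\bigcap_c(B_c-t_c)$ has size at least $(\eps/3)^kn$. Theorem~\ref{thm:sz} gives $\delta'n^2$ pairs $(a,y)$ with $a,a+y,\dots,a+Ky\in B$, where $\delta'>0$ is a constant. Each has $Ky\le n$.

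Suppose the conclusion fails for a sufficiently small $\delta$. Applying Theorem~\ref{thm:removal} $k+1$ times, we find a set $Z$ with $|Z|<\delta'n/((k+1)K)$ that meets every solution of each of the $k+1$ types in the statement. At most $(k+1)K|Z|n$ pairs $(a,y)$ have $iy\in Z$ or $a+t_c+iy\in Z$ for some $i\in[K]$ and $c\in[k]$. Fix one of our pairs for which this does not happen.

By the choice of $K$, there are a solution $w\in[K]^m$ and an index $c$ such that all entries of $yw$ lie in $X_c$. If $c=0$, then $yw$ is a solution in $X_0\setminus Z$. Otherwise $x=yw+(a+t_c)\one_I$ is a solution that avoids $Z$ and has $x_I\subseteq B_c$ and $x_J\subseteq X_c$. Both cases contradict the choice of $Z$.
\end{proof}

\subsection{A uniform bound for random sums}

This is the step that follows~\cite{BG,AGKM,BCS}. Let $U$ be a finite set, possibly empty, with a partition $U=U_1\cup U_2$, and let $L\in\mathbb N$. For a nonnegative measure $\mu$ on $G^U$ and $W\subseteq U$, put
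\[
\col_W(\mu)=\sum_{x,x':\,x_W=x'_W}\mu(x)\mu(x'),\qquad
\Gamma(\mu)=\sum_{b=1}^2\sum_{W\subseteq U_b}(N/L)^{|W|}\col_W(\mu).
\]

\begin{lem}\label{lem:width}
Let $\Omega$ be a finite nonempty set, and let $0\le\mu_{i,\tau}\le\mu_i$ be measures on $G^U$ for $i\in[T]$ and $\tau\in\Omega$. Then for every $D>0$,
\[
\E\sup_{\tau,f}\Big|\frac1T\sum_{i}\xi_i\sum_x\mu_{i,\tau}(x)\prod_{u\in U}f_u(x_u)\Big|
\le\frac1{DT}\sum_i\Gamma(\mu_i)+D\sqrt{\frac{2\log(2|\Omega|N^{|U|L})}{T}},
\]
where the supremum is over $\tau\in\Omega$ and all functions $f_u\colon G\to[-1,1]$.
\end{lem}

\begin{proof}
By multilinearity we may assume that each $f_u$ takes values in $\{\pm1\}$. An \emph{array} $S$ assigns to each $u\in U$ a list of elements of $G$. Let $P_f(S)\in\{\pm1\}$ be the product, over all $u$, of the values of $f_u$ at the entries of the list of $u$. Let $\Sigma_b$ be the set of arrays whose lists have length $L$ for $u\in U_b$ and length $L-1$ for all other $u$. We give $\Sigma_b$ the uniform probability measure, and note that $|\Sigma_b|\le N^{|U|L}$.

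A measure $\mu$ on $G^U$ defines a measure $\pi[\mu]$ on $\Sigma_1\times\Sigma_2$ as follows. Take $x$ according to $\mu$, a uniformly random array $S$ with all lists of length $L-1$, and independent uniformly random positions $a_u\in[L]$. Obtain $S_b\in\Sigma_b$ from $S$ by inserting $x_u$ at position $a_u$ in the list of $u$, for each $u\in U_b$. The entries of $S$ cancel in $P_f(S_1)P_f(S_2)$, so
\begin{equation}\label{eq:lift}
\sum_x\mu(x)\prod_uf_u(x_u)=\sum_{S_1,S_2}\pi[\mu](S_1,S_2)P_f(S_1)P_f(S_2).
\end{equation}
The marginal of $\pi[\mu]$ on $\Sigma_b$ has density
\[
g_b(S_b)=N^{|U_b|}\,\E_{a\in[L]^{U_b}}\,\mu\{x:x_{U_b}=S_b(a)\},
\]
where $S_b(a)$ is the tuple of entries at the positions $a$. Expand $\E g_b^2$ as an average over pairs $a,a'$. A pair that agrees exactly on $W$ contributes $N^{|W|}\col_W(\mu)$, and at most an $L^{-|W|}$ fraction of the pairs do so. Hence $\E g_1^2+\E g_2^2\le\Gamma(\mu)$.

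For each $i$, form $g_1,g_2$ from $\mu_i$, and let $K_{i,\tau}$ be the restriction of $\pi[\mu_{i,\tau}]$ to the pairs with $g_1(S_1)\le D$ and $g_2(S_2)\le D$. The discarded mass is at most $\sum_b\E[g_b1_{g_b>D}]\le\Gamma(\mu_i)/D$, which accounts for the first term of the bound.

Both marginals of $K_{i,\tau}$ have density at most $D$. By the Cauchy--Schwarz inequality, $K_{i,\tau}$ has norm at most $D$ as a bilinear form on $L^2(\Sigma_1)\times L^2(\Sigma_2)$. Since $P_f$ is a unit vector in both spaces, \eqref{eq:lift} shows that the remaining contribution is at most $\frac1T\E\max_\tau\|\sum_i\xi_iK_{i,\tau}\|$. We finish by applying Theorem~\ref{thm:khin} to the block diagonal matrices $\bigoplus_\tau K_{i,\tau}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

In Case (I) set $U=I$ and $\beta=\gamma$, and in Case (II) set $U=\emptyset$ and $\beta=\sigma$. In both cases, each $v\in J$ has a partition $U=U_1\cup U_2$ with
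\begin{equation}\label{eq:adm}
\dim(W\cup\{v\})-1\ge\beta|W|\qquad\text{for }b\in\{1,2\}\text{ and all }W\subseteq(U_b\cup J)\setminus\{v\}.
\end{equation}
Put $L=\lceil N^{1-\beta}\rceil$ and $T_0=L+\lceil|U|L\log N\rceil$. Take $\delta$ from Lemma~\ref{lem:dense}. We shall choose constants $\kappa,h,D,\Lambda,\eta$ in this order, with $h$ and $\Lambda$ integers. The random sequence consists of $h$ batches, where batch $t$ has $T_t=\Lambda^tT_0$ bundles. Its length is $T=CT_0$, where $C=\sum_{t=1}^h\Lambda^t$, and this has the required order. Let $\zeta$ be the uniform measure on bundles and $\nu_t$ the empirical measure of batch $t$.

A \emph{rule} $\chi$ assigns to each bundle $z$ either a pair $(y,c)$ with $y\in z$ and $c\in[k]$, or the symbol $*$. For a probability measure $\nu$ on bundles, define functions on $G$ by
\[
\phi_c[\nu,\chi](y)=N\nu\{z:\chi(z)=(y,c)\},\qquad\psi[\nu](y)=N\nu\{z:y\in z\}.
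\]
Thus $\sum_c\phi_c[\nu,\chi]\le\psi[\nu]$, and $\psi[\zeta]\le C_0$ by~\eqref{eq:spread}.

Let $x$ be uniform in $V$, and let $\iota\colon J\to[h]$ be a uniformly random injection. For probability measures $\lambda_1,\dots,\lambda_h$ on bundles, let $\Psi(\lambda_1,\dots,\lambda_h)$ be the minimum of
\begin{equation}\label{eq:obj}
\frac1h\sum_{t=1}^h\lambda_t\{\chi_t=*\}+\sum_{c=1}^k\E_{\iota,x}\prod_{u\in I}1_{B_c}(x_u)\prod_{u\in J}\phi_c[\lambda_{\iota(u)},\chi_{\iota(u)}](x_u)
\end{equation}
over all rules $\chi_1,\dots,\chi_h$ and, in Case (I), over all $(B_c)\in\cB$. In Case (II) we fix $B_1=A$ in~\eqref{eq:obj}. For $0\le t\le h$ put
\[
\Psi_t=\Psi(\nu_1,\dots,\nu_t,\zeta,\dots,\zeta).
\]

\paragraph{Step 1: $\Psi_0\ge\kappa$}
Let $\kappa=\min\{\delta/6,\ \frac12\delta C_1^{-d}(\delta/(6k))^j\}$. Given sets $B_c$ and rules $\chi_t$, we may assume that the first term of~\eqref{eq:obj} is less than $\delta/6$. Put
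\[
\bar\phi_c=\frac1h\sum_t\phi_c[\zeta,\chi_t],\qquad X_c=\{y\in[n]:\bar\phi_c(y)\ge\delta/(6k)\},\qquad X_0=[n]\setminus\bigcup_{c\in[k]}X_c.
\]
On a bundle contained in $X_0$, every rule returns $*$ or selects an element of $X_0$. Hence
\[
\zeta\{z:z\subseteq X_0\}\le\frac\delta6+\frac1N\sum_{y\in X_0}\sum_c\bar\phi_c(y)\le\frac\delta3.
\]
A set containing $\delta n^d$ solutions has at least $\delta n$ elements and contains at least $\delta n^d/2$ proper solutions, so it contains at least a $\delta/2$ fraction of the bundles of either kind. Therefore $X_0$ contains fewer than $\delta n^d$ solutions. Lemma~\ref{lem:dense} now gives $c\in[k]$ with
\[
\E_x\prod_{u\in I}1_{B_c}(x_u)\prod_{u\in J}\bar\phi_c(x_u)\ge\delta(n/N)^d(\delta/(6k))^j\ge2\kappa.
\]
The left side is the $c$-th summand of~\eqref{eq:obj} with $\iota$ ranging over all maps $J\to[h]$. Non-injective maps contribute at most $C_0^jj^2/h$. Choosing $h\ge C_0^jj^2/\kappa$ completes the step.

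\paragraph{Step 2: $\E(\Psi_{t-1}-\Psi_t)_+\le\kappa/(8h)$ for each $t\in[h]$}
Set $\lambda_{t'}=\nu_{t'}$ for $t'<t$ and $\lambda_{t'}=\zeta$ for $t'>t$. Fix the sets $B_c$ and all rules other than $\chi_t$. For $v\in J$ and an injection $\iota$ with $\iota(v)=t$, define
\[
F_{c,v,\iota}(y)=\E_x\Big[\prod_{u\in I}1_{B_c}(x_u)\prod_{u\in J\setminus\{v\}}\phi_c[\lambda_{\iota(u)},\chi_{\iota(u)}](x_u)\ \Big|\ x_v=y\Big],
\]
and let $F_c=\sum_{v\in J}\E_\iota[1_{\iota(v)=t}F_{c,v,\iota}]$. The weights in this sum total at most $1$. Since $\iota$ is injective, $\chi_t$ enters at most one factor of each product in~\eqref{eq:obj}. We can therefore optimise $\chi_t$ separately on each bundle. The minimum over $\chi_t$ is a quantity independent of $\lambda_t$ plus $\int H\,d\lambda_t$, where
\[
H(z)=\min\Big\{\frac1h,\ \min_{c\in[k],\,y\in z}F_c(y)\Big\}.
\]
Let $\mathcal H$ consist of all such $H$, together with the zero function, which corresponds to taking all $F_c=0$. This family is independent of batch $t$, and
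\[
(\Psi_{t-1}-\Psi_t)_+\le\sup_{H\in\mathcal H}\Big(\int H\,d\zeta-\int H\,d\nu_t\Big).
\]
Apply both parts of Lemma~\ref{lem:rad}, noting that $H$ is the minimum of a constant and at most $km$ other terms. We find that $\E(\Psi_{t-1}-\Psi_t)_+$ is at most $2km$ times the largest of the quantities
\begin{equation}\label{eq:target}
\E\sup\Big|\frac1{T_t}\sum_{i=1}^{T_t}\xi_iF_{c,v,\iota}(y_i)\Big|.
\end{equation}
Here $c$, $v$ and $\iota$ are fixed, and $y_i$ is the entry in a fixed position of the $i$-th bundle of batch $t$. The supremum is over the rules and, in Case (I), over $B_c$. The expectation is over the signs and the batches.

For each $t'>t$, take a fresh independent batch of $L$ bundles, with empirical measure $\nu'_{t'}$. Then $\phi_c[\zeta,\chi]=\E\,\phi_c[\nu'_{t'},\chi]$, and different factors of $F_{c,v,\iota}$ involve different batches. By Jensen's inequality, \eqref{eq:target} does not decrease if we redefine $\lambda_{t'}=\nu'_{t'}$ for all $t'>t$ and average over the fresh batches outside the supremum. We do so.

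Each $\lambda_{\iota(u)}$ with $u\in J\setminus\{v\}$ now comes from a batch whose size lies between $L$ and $T_{t-1}$. Only the restrictions of the rules to these batches matter, and the set $\Omega$ of such restrictions has $|\Omega|\le(km+1)^{mT_{t-1}}$. Write $\psi_u=\psi[\lambda_{\iota(u)}]$. These functions are independent of one another and of the $y_i$. By~\eqref{eq:spread},
\begin{equation}\label{eq:second}
\E\,\psi_u(y)\psi_u(y')\le C_0^2+\frac{N^2}{L}\Pr[y,y'\in z]\le2C_0^2\Big(1+\frac NL1_{y=y'}\Big).
\end{equation}

Take the uniform probability measure on $\{x\in V:x_v=y_i\}$, weight it by $\prod_{u\in J\setminus\{v\}}\psi_u(x_u)$, and let $\mu_i$ be its image under $x\mapsto x_U$. For $\tau\in\Omega$, define $\mu_{i,\tau}\le\mu_i$ in the same way with the corresponding functions $\phi_c$ in place of the $\psi_u$; in Case (II), include also the weight $\prod_{u\in I}1_A(x_u)$. Then in both cases
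\[
F_{c,v,\iota}(y_i)=\sum_x\mu_{i,\tau}(x)\prod_{u\in U}1_{B_c}(x_u).
\]
Two independent uniform points of $\{x\in V:x_v=y_i\}$ agree on a set $W$ with probability $N^{1-\dim(W\cup\{v\})}$. So \eqref{eq:second}, \eqref{eq:adm} and $N/L\le N^\beta$ give
\[
\E\,\Gamma(\mu_i)\le(2C_0^2)^m\sum_{b=1}^2\ \sum_{W\subseteq(U_b\cup J)\setminus\{v\}}(N/L)^{|W|}N^{1-\dim(W\cup\{v\})}\le2(4C_0^2)^m.
\]
Moreover $\log(2|\Omega|N^{|U|L})=O(T_{t-1})$, by the choice of $T_0$. Applying Lemma~\ref{lem:width} conditionally on the batches, we conclude that \eqref{eq:target} is $O(1/D+D/\sqrt\Lambda)$, with an implied constant depending only on $M$ and $k$. Choosing $D$ and then $\Lambda$ large completes the step.

\paragraph{Step 3: finding a proper solution}
By Steps 1 and 2 we have $\E(\kappa-\Psi_h)_+\le\kappa/8$, so $\Psi_h\ge\kappa/2$ with probability at least $3/4$. Let
\[
Q=\E_{\iota,x}\prod_{u\in J}\psi[\nu_{\iota(u)}](x_u),
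\]
and let $Q'$ be the contribution to $Q$ of those $x$ with two equal entries. The batches are independent, so $\E Q\le C_0^j$ and $\E Q'\le m^2C_0^j/N$. By Markov's inequality, with probability at least $1/2$ we have simultaneously
\[
\Psi_h\ge\kappa/2,\qquad Q\le8C_0^j,\qquad Q'\le8m^2C_0^j/N.
\]
We claim that the sequence is then $(\cB,\eta)$-forcing, where $\eta=\kappa/(4C+32mC_0^j)$.

Let $(B_c)\in\cB$, and suppose that $\bigcup_cY_c$ misses at most $\eta T$ terms. In every batch, use a rule that selects a pair $(y,c)$ with $y\in Y_c$ whenever possible and returns $*$ otherwise. Evaluate~\eqref{eq:obj} at these rules, with $\lambda_t=\nu_t$, using the sets $B_c$ in Case (I) and the set $A$ in Case (II). The value is at least $\kappa/2$.

Each batch has at least $T/C$ terms, so the first term of~\eqref{eq:obj} is at most $C\eta$. Points $x$ with two equal entries contribute at most $Q'=o(1)$. In Case (II), points with $x_u\in A\setminus B_1$ for some $u\in I$ contribute at most $m\eta Q$. Indeed, $\one_I\in V$, so each such $x_u$ is uniform on $G$ conditionally on $x_J$.

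These contributions total at most $\kappa/4+o(1)$, so some other $x\in V$ contributes a positive amount for some $c$. It has distinct entries and satisfies $x_I\subseteq B_c$ and $x_J\subseteq Y_c$. Its entries lie in $[n]$, so it is a proper solution. This proves Proposition~\ref{prop:key}.\qed

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:master}(c) applies to every Rado matrix, but we have matching lower bounds only for spanning ones. The condition $\Phi(p)=\omega(n^{1-\sigma})$ is the one in the asymmetric random Rado theorem of~\cite{AHP2}, for the pair consisting of $M$ and its projection onto $J$. For example, consider three integers together with all their sums, and let $I$ consist of the four sums involving the first integer. Then $\rho=1/3$, $\alpha=3/7$ and $\sigma=1/2$. So for two colours, any dense base set lowers the threshold from $n^{-1/3}$ to at most $n^{-5/14}$.

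\begin{prob}
Is $n^{-5/14}$ the threshold in this example for base sets of small positive density?
\end{prob}

We do not know whether the logarithms in Theorem~\ref{thm:phases} are needed, or whether its exponents are correct for all spanning matrices. For Brauer configurations of odd length, we expect that the argument of Bri\"et and Castro-Silva~\cite{BCS} removes the logarithm from Theorem~\ref{thm:two}.

Finally, our results fall short of a complete solution to \cite[Problem 2]{DKM}. We use no information about the extremal sets, and so we do not describe the transitions between the phases. Nor do we determine $\cE(r,n)$ itself.

\begin{prob}
For general $r$, determine the threshold when $|A|$ exceeds $\cE_M(r-2,n)$ or $\cE_M(r-1,n)$ by $o(n)$.
\end{prob}

\end{document}
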